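\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathcal{W}}

\title{On Minimal Polynomials of Elements\\ in Finite General and Special Linear Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\rho$ be an irreducible representation of $GL_n(q)$ over an algebraically closed field whose characteristic does not divide $q$. We determine the minimal polynomial of $\rho(g)$ for every element $g$, for all $n$ and $q$. This solves a problem posed by Zalesskii in 1988. For $n\geq3$ we do the same for every group between $SL_n(q)$ and $GL_n(q)$. The main step is an analogue of the theorems of Klyachko and Swanson on long cycles: with explicit exceptions, the restriction of $\rho$ to any maximal torus has the regular representation, twisted by the central character, as a direct summand. We also determine when an element of $PSL_n(q)$ or $PGL_n(q)$, $n\ge 3$, has a nonzero invariant vector.
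\end{abstract}

\section{Introduction}

Let $q$ be a power of a prime $p$, and let $F$ be an algebraically closed field of characteristic $\ell\geq0$ with $\ell\neq p$. All representations are over $F$. For $g\in GL_n(q)$, let $m(g)$ be the order of $g$ modulo the scalar matrices. We call $g$ \emph{irreducible} if it acts irreducibly on $\F_q^n$. In this paper we compute the minimal polynomial of $\rho(g)$ for every $g$ and every irreducible representation $\rho$.

One family of representations plays a special role. Let $N=(q^n-1)/(q-1)$ be the number of points of the projective space of $\F_q^n$. Let $\W$ be the module of $F$-valued functions on these points with sum zero, modulo the constant functions with sum zero. Its dimension is $N-\kappa$, where $\kappa=2$ if $\ell\mid N$ and $\kappa=1$ otherwise. For $n\geq 3$ it is irreducible for $SL_n(q)$~\cite{Mor}.

\begin{theorem}\label{thm:main}
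Let $n\geq3$ and $SL_n(q)\leq G\leq GL_n(q)$. Let $(\rho,M)$ be an irreducible representation of $G$ with $\dim M>1$. Let $g\in G$ and $m=m(g)$, and let $c$ be the scalar $\rho(g)^m$. Then the minimal polynomial $f(x)$ of $\rho(g)$ is $x^m-c$ except in the following cases, in which $\alpha$ denotes a linear character of $G$:
\begin{enumerate}
\item $M=\alpha\otimes\W$, $g$ is irreducible and $m=N$, where $f(x)=\frac{x^m-c}{(x-\alpha(g))^\kappa}$,
\item $M=\alpha\otimes\W$, $g$ is irreducible, $m=N/2$ and $\ell=2$, where $f(x)=\frac{x^m-c}{x-\alpha(g)}$,
\item $G=GL_3(2)$, $\dim M=3$ and $m=4$, where $f(x)=(x-1)(x^2+1)$,
\item $G=GL_3(2)$, $\dim M=3$ and $m=7$, where $f(x)=(x-\zeta)(x-\zeta^2)(x-\zeta^4)$ for a root $\zeta$ of $\frac{x^7-1}{x-1}$,
\item $G=GL_4(2)$, $\dim M=7$ and $m=15$, where $f(x)=(x^5-1)(x^2+x+1)$,
\item $G=GL_4(2)$, $\dim M=7$ and $g$ has minimal polynomial $(x^2+x+1)^2$ on $\F_2^4$, where $m=6$ and $f(x)=(x^3-1)(x+1)$.
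\end{enumerate}
\end{theorem}

A \emph{Singer torus} is a subgroup $\F_{q^n}^*$ of $GL_n(q)$, obtained by identifying $\F_q^n$ with $\F_{q^n}$. To each character $\xi:\F_{q^n}^*\to F^*$ with $n$ distinct Galois conjugates there corresponds an irreducible cuspidal module $C_\xi$. The result for $n=2$ is as follows.

\begin{theorem}\label{thm:two}
Let $G=GL_2(q)$, and let $\rho,M,g,m,c$ be as above. Then $f(x)=x^m-c$ except in cases 1 and 2 of Theorem~\ref{thm:main} and, up to conjugacy, in the following cases:
\begin{enumerate}
\item $M=C_\xi$, $g\in\F_{q^2}^*$ and $m=q+1$, where $f(x)=\frac{x^m-c}{(x-\xi(g))(x-\xi(g)^q)}$,
\item $M=C_\xi$ with $\xi^{q-1}$ of order $2$, $g\in\F_{q^2}^*$ and $m=\frac{q+1}2$, where $f(x)=\frac{x^m-c}{x-\xi(g)}$,
\item $q=p$, $\dim M=p-1$ and $g=zu$ with $z$ scalar and $u$ a transvection, where $f(x)=\frac{x^p-c}{x-\rho(z)}$.
\end{enumerate}
\end{theorem}

These theorems give a complete solution of the following problem, which is recalled as Problem~1 in~\cite{Vel}.

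\begin{problem}[Zalesskii \cite{Z88}]\label{prob:Z}
For $G=GL_n(q)$, find all $g\in G$ and all irreducible representations $\rho$, complex or of characteristic not dividing $q$, for which the degree of the minimal polynomial of $\rho(g)$ lies strictly between $1$ and $m(g)$.
\end{problem}

Earlier work on Problem~\ref{prob:Z} has concentrated on elements of prime power order. Unipotent elements were treated by Zalesskii~\cite{Z90} and by Di Martino and Zalesskii~\cite{DZ08}. For semisimple elements of prime power order in classical groups, lower bounds of Hall--Higman type, and in many cases the exact degree, were obtained in~\cite{DZ01,TZ08}. When $g$ lies in a cyclic Sylow $r$-subgroup, the cases $\ell=0$ and $\ell=r$ were settled in~\cite{Z99}. For other $\ell$, Tiep and Zalesskii~\cite[Theorem~B]{TZ25} list possible exceptions and leave open which of them occur. Theorem~\ref{thm:main} decides this for the special linear groups. It also solves the following problem for $SL_n(q)$, $n\geq3$, in cross characteristic, with no condition on the order of the element.

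\begin{problem}[Tiep--Zalesskii {\cite[Problem 1.1]{TZ08}}]\label{prob:TZ}
For a finite group $G$, list the irreducible representations $\rho$ and elements $g$ such that the minimal polynomial of $\rho(g)$ has degree less than the order of $gZ(G)$, and find these degrees.
\end{problem}

For complex representations of symmetric and alternating groups, Problem~\ref{prob:TZ} was solved by Velmurugan~\cite{Vel} when all cycle lengths divide the largest one, and by Staroletov~\cite{Sta} in general. Prasad, Velmurugan and Staroletov~\cite{PVS} then treated the double covers. They remark that no other family of groups had been settled for all elements, even over $\mathbb C$.

The base case for the symmetric group is the long cycle. By theorems of Klyachko~\cite{Kly} and Swanson~\cite{Swa}, the restriction of an irreducible representation of $S_n$ to the group generated by an $n$-cycle contains the regular representation, with few exceptions. We prove the analogue for $GL_n(q)$. For a partition $\mu$ of $n$, let $T_\mu=\prod_i\F_{q^{\mu_i}}^*$ be the corresponding maximal torus, and let $Z$ be the group of scalar matrices.

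\begin{theorem}\label{thm:tori}
Let $n\geq3$, and let $M$ be an irreducible module for $GL_n(q)$ with $\dim M>1$ and central character $\omega$. Then $\Ind_Z^{T_\mu}\omega$ is a direct summand of $\Res_{T_\mu}M$ except in the following cases:
\begin{enumerate}
\item $M=\alpha\otimes\W$ for a linear character $\alpha$, and $\mu=(n)$,
\item $(n,q)=(3,2)$, $\dim M=3$ and $\mu=(3)$,
\item $(n,q)=(4,2)$, $\dim M=7$ and $\mu=(4)$ or $(2,2)$.
\end{enumerate}
\end{theorem}

The closest earlier result is that of Heide, Saxl, Tiep and Zalesski~\cite[Theorem~3.1]{HSTZ}. It concerns the constituents of the restriction to one suitably chosen cyclic torus of a classical group.

Invariant vectors of permutations were studied in~\cite{APV}. Here is the counterpart for linear groups.

\begin{corollary}\label{cor:inv}
Let $n\geq3$ and $PSL_n(q)\leq G\leq PGL_n(q)$, and let $M$ be an irreducible $FG$-module with $\dim M>1$. Then $g\in G$ fixes a nonzero vector of $M$ except in the following cases:
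\begin{enumerate}
\item $M=\W$, $\ell\nmid N$ and $g$ is irreducible of order $N$,
\item $M=\W$, $\ell=2$, $N\equiv2\pmod4$ and $g$ is irreducible of order $N$ or $N/2$,
\item $G=GL_3(2)$, $\dim M=3$, $\ell\neq7$ and $g$ has order $7$.
\end{enumerate}
\end{corollary}

The main difficulty is the Singer torus. It lies in no proper parabolic subgroup, the irreducible Brauer characters are not known in general, and they would not determine the Jordan blocks in any case. For composite $n$ we pass to a subgroup $GL_{n/d}(q^d)$, which plays the role of the wreath product in~\cite[Proposition~3.1]{Vel}. For prime $n$ we use an inequality between weight multiplicities of a quantum group when $\ell\nmid N$, and truncated buildings when $\ell\mid N$. Published character tables and decomposition matrices of individual groups are needed only for $(n,q)=(3,2),(4,2),(4,3),(5,2)$.

Section~\ref{sec:prelim} fixes notation and states the results that we quote. Section~\ref{sec:ingr} contains the main lemmas. Theorem~\ref{thm:tori} is proved in Section~\ref{sec:tori}, Theorem~\ref{thm:main} and Corollary~\ref{cor:inv} in Section~\ref{sec:main}, and Theorem~\ref{thm:two} in Section~\ref{sec:two}.

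\section{Notation and Preliminaries}\label{sec:prelim}

Write $k=\F_q$ and $V=k^n$. Modules are finite dimensional. When $\ell=0$, every positive integer counts as prime to $\ell$, and Brauer characters are ordinary characters. An irreducible module for a group $G$ between $SL(V)$ and $GL(V)$ extends to $GZ$, so we always assume that $Z\leq G$.

Let $A$ be an abelian group with $Z\leq A\leq G$, and let $M$ be a module on which $Z$ acts by a character $\omega$. For a character $\theta:A\to F^*$ extending $\omega$, we have the operator
\[
E_\theta=\sum_{a\in A/Z}\theta(a)^{-1}a
\]
on $M$. The group $A$ acts on $E_\theta M$ by $\theta$.

\begin{definition}
The module $M$ is \emph{$A$-full} if $E_\theta M\neq0$ for every $\theta$ extending $\omega$.
\end{definition}

\begin{lemma}\label{lem:full}
The following are equivalent: $M$ is $A$-full; representatives of $A/Z$ act as linearly independent operators on $M$; $\Ind_Z^A\omega$ is a direct summand of $\Res_AM$.
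\end{lemma}
\begin{proof}
Twisting by an extension of $\omega^{-1}$ to $A$, we may assume that $\omega=1$. The algebra $F[A/Z]$ is a product of local self-injective algebras, whose socles are the lines spanned by the $E_\theta$. So it acts faithfully if and only if every $E_\theta$ acts nontrivially. In that case it embeds in $M$, and the embedding splits.
\end{proof}

In particular, fullness passes to subgroups of $A$ containing $Z$. The minimal polynomial of $g$ on $M$ is $x^{m(g)}-c$ if and only if $M$ is $\langle g\rangle Z$-full.

Fix a nontrivial character $\psi:k\to F^*$ of the additive group. For a proper nonzero subspace $W$ of $V$, let $U_W=1+\Hom(V/W,W)$. The characters of this abelian $p$-group are
\[
\psi_X(1+Y)=\psi(\operatorname{trace}XY),\qquad X\in\Hom(W,V/W).
\]
Let $M=\bigoplus_XM_X$ be the decomposition into eigenspaces. We say that $X$ \emph{occurs} if $M_X\neq0$. If $h$ stabilizes $W$, then $hM_X=M_{hXh^{-1}}$. The following orbit argument is classical; compare~\cite{DZ01,HSTZ}.

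\begin{lemma}\label{lem:orbit}
Suppose that $A$ stabilizes $W$, and put $A_0=A\cap U_W$. Suppose that the stabilizer of $X$ in $A$ is $ZA_0$ and that $\theta=\psi_X$ on $A_0$. If $0\neq v\in M_X$, then $E_\theta v$ has a nonzero component in $M_{X'}$ exactly when $X'$ is in the $A$-orbit of $X$.
\end{lemma}
\begin{proof}
We have $E_\theta v=|A_0|\sum_{a\in A/ZA_0}\theta(a)^{-1}av$, and the summands lie in distinct eigenspaces.
\end{proof}

We shall often be in the following situation: $V$ is a vector space over $K=\F_{q^d}$, and $W=Kv_1$ is a $K$-line. Every $k$-linear map $X:W\to V/W$ can be written uniquely as
\[
X(av_1)=\sum_{i=0}^{d-1}a^{q^i}x_i\qquad(a\in K),
\]
with $x_i\in V/W$. We call the $x_i$ the \emph{coefficients} of $X$. Let $\Tr=\Tr_{K/k}$. If $\eta:V/W\to K$ is $K$-linear, then
\begin{equation}\label{eq:linear}
\psi_X(1+\eta(\cdot)v_1)=\psi(\Tr\eta(x_0)).
\end{equation}
If $z\in K^*$, and $h\in GL_K(V)$ fixes $v_1$, then $zh$ acts on coefficients by
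\begin{equation}\label{eq:action}
x_i\mapsto z^{1-q^i}hx_i.
\end{equation}
Thus the stabilizer of $X$ in $K^*$ is $Z$ whenever $x_1\neq0$. Finally, if $a_1,\dots,a_r\in K$ and $y_1,\dots,y_r\in V/W$ are two linearly independent families over $k$, then
\begin{equation}\label{eq:rank}
X(av_1)=\sum_j\Tr(a_ja)y_j\quad\text{has rank $r$ and coefficients}\quad x_i=\sum_ja_j^{q^i}y_j.
\end{equation}

Let us now recall the representations of $GL_n(q)$. For a composition $\gamma$ of $n$, let $J(\gamma)$ be the set of $i\in\{1,\dots,n-1\}$ which are not partial sums of $\gamma$. Let $\psi_\gamma$ be the character $u\mapsto\psi(\sum_{i\in J(\gamma)}u_{i,i+1})$ of the upper unitriangular group. We write $s_\lambda$ for Schur functions, $K_{\lambda\gamma}$ for Kostka numbers and $\lambda'$ for the conjugate of $\lambda$.

For $s\in\bar k^*$ of degree $d\mid n$ over $k$ and $\lambda\vdash n/d$, there is an irreducible complex character $\chi_{s,\lambda}$~\cite{Gre}. If the order of $s$ is prime to $\ell$, there is also an irreducible module $D(s,\lambda)$ over $F$. We use the following facts.
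\begin{enumerate}
\item[(D1)] \cite{J86,BDK} Every irreducible module is either some $D(s,\lambda)$ or is induced from a proper parabolic subgroup. If $d=1$, then $D(s,\lambda)$ is a twist of $D(1,\lambda)$ by a linear character. We have $D(1,(n))=F$ and $D(1,(n-1,1))=\W$.
\item[(D2)] \cite{DJ,BDK} Let $L(\lambda')$ be the irreducible polynomial module of highest weight $\lambda'$ for quantum $GL_{n/d}$ over $F$ with parameter $q^d$. If its formal character is $\sum_\mu a_\mu s_{\mu'}$, then the Brauer character of $D(s,\lambda)$ is the restriction of $\sum_\mu a_\mu\chi_{s,\mu}$.
\item[(D3)] \cite[\S12]{Zel} For a composition $\gamma$ of $n/d$, the multiplicity of $\psi_{d\gamma}$ in $\chi_{s,\mu}$ is $K_{\mu'\gamma}$. Hence, by (D2), $\psi_{d\lambda'}$ occurs in $D(s,\lambda)$.
\item[(D4)] \cite{Gre} We have $\chi_{1,\mu}(1)=\sum q^{\operatorname{maj}S}$, summed over the standard tableaux $S$ of shape $\mu$. For an irreducible element $t$, the value $\chi_{1,\mu}(t)$ is the value on an $n$-cycle of the character of $S_n$ indexed by $\mu$.
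\item[(D5)] \cite{Gre,J86} If $d=n$, then $D(s,(1))$ is one of the modules $C_\xi$. It is the reduction of a character of degree $\prod_{i<n}(q^i-1)$ whose value at an irreducible $t\in\F_{q^n}^*$ is $(-1)^{n-1}\sum_{i=0}^{n-1}\xi(t)^{q^i}$. Here $\xi$ is lifted to a complex character of the same order.
\item[(D6)] \cite{J90} Suppose that $n$ is the least $h\geq1$ such that $\ell$ divides $(q^h-1)/(q-1)$. If $\lambda$ is not a hook, then $\chi_{1,\lambda}$ reduces modulo $\ell$ to $D(1,\lambda)$. For $1\leq i<n$, the reduction of $\chi_{1,(n-i,1^i)}$ has exactly two composition factors $D_i$ and $D_{i-1}$, where $D_i=D(1,(n-i,1^i))$.
\end{enumerate}

From now on, $T=\F_{q^n}^*$ is a Singer torus. It acts on the points of the projective space through the regular action of the cyclic group $T/Z$ of order $N$. Its normalizer is $T\rtimes\Gamma$, where $\Gamma$ is the Galois group of $\F_{q^n}/k$.

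\section{Ingredients for the proof of the main theorems}\label{sec:ingr}

\begin{lemma}\label{lem:stab}
Let $R$ be a commutative $k$-algebra, and let $y\in R$ have minimal polynomial of degree greater than $r\geq1$. Let $I$ be the span of $1,y,\dots,y^{r-1}$. If $a\in R$ and $aI\subseteq I$, then $a\in k$.
\end{lemma}
\begin{proof}
As $a\in I$, it is a polynomial in $y$ of some degree $j<r$. If $j\geq1$, then $ay^{r-j}$ has degree $r$ and is not in $I$.
\end{proof}

\begin{corollary}\label{cor:induced}
An irreducible module for $GL_n(q)$ which is induced from a proper parabolic subgroup is $T$-full.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:stab} with $R=\F_{q^n}$, some conjugate of the parabolic subgroup meets $T$ in $Z$. Now apply Mackey's formula.
\end{proof}

\begin{lemma}\label{lem:ranks}
Let $n\geq3$ and $SL(V)\leq G\leq GL(V)$. Let $M$ be irreducible with $\dim M>1$, and let $\dim W=a\leq n/2$. Then one of the following holds:
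\begin{enumerate}
\item[(i)] for some $r$ with $1\leq r\leq a$ and $r<n-a$, every $X$ of rank $r$ occurs,
\item[(ii)] $n=4$, $a=2$, and for some invertible $X_0$ every $X\in SL(V/W)X_0$ occurs.
\end{enumerate}
If $(n,q)=(4,2)$ and $\dim M\neq7$, then (i) holds.
\end{lemma}
\begin{proof}
The conjugates of $U_W$ generate $SL(V)$, so some $X\neq0$ occurs. The stabilizer of $W$ in $SL(V)$ is transitive on the maps of any given rank $r<n-a$. So if (i) fails, then $n=2a$ and only the ranks $0$ and $a$ occur, for every subspace of dimension $a$.

In that case, take $W'$ of dimension $a-1$ and an occurring map $X':W'\to V/W'$ of rank $r\geq1$. Let $W\supset W'$ have dimension $a$. The restriction of $\psi_{X'}$ to $U_W\cap U_{W'}$ corresponds to the composite $W'\to V/W'\to V/W$. It is also the restriction of some occurring $\psi_X$, so the composite equals $X|_{W'}$ and has rank $0$ or $a-1$. Choosing the line $W/W'$ inside or outside the image of $X'$, we get both ranks $r-1$ and $r$. Hence $a=2$, and (ii) holds.

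For $GL_4(2)$ and $a=2$, a map of rank one has multiplicity $\frac1{16}(\varphi(1)+\varphi(u_1)-2\varphi(u_2))$. Here $\varphi$ is the Brauer character of $M$, and $u_i$ is an involution with $u_i-1$ of rank $i$. By the tables of $A_8\cong GL_4(2)$ in~\cite{Atlas,JLPW}, this vanishes only in degrees $1$ and $7$.
\end{proof}

Next we describe $\W$ by a property of its restriction to $p$-subgroups, in the spirit of~\cite{GT}. Let $n\geq3$, and let $v_1,\dots,v_n$ be a basis of $V$. For $i\neq j$, let $x_{ij}(a)$ be the transvection which sends $v_j$ to $v_j+av_i$ and fixes the other basis vectors. For a module $M$ of $GL_n(q)$, put
\[
M_\circ=\{v\in M\mid x_{12}(a)v=\psi(a)v\text{ and }x_{1j}(a)v=v\text{ for all }a\in k,\ j\geq3\}.
\]
This is $M_X$ for $W=kv_1$ and $X(v_1)=v_2$. It is stable under $x_{ij}(a)$ for $i\geq2$ and $j\geq3$.

\begin{definition}
The module $M$ is \emph{small} if all $x_{ij}(a)$ with $i\geq2$ and $j\geq3$ act trivially on $M_\circ$.
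\end{definition}

By conjugation, this does not depend on the basis or on $\psi$.

\begin{lemma}\label{lem:small}
\begin{enumerate}
\item A module is small if and only if all its composition factors are small.
\item $D(s,\lambda)$ is small if and only if it is one dimensional or a twist of $\W$.
\item If $M$ is not small and $2\leq\dim W\leq n-2$, then some $X$ of rank at least $2$ occurs.
\end{enumerate}
\end{lemma}
\begin{proof}
The first statement holds because $p$-groups act semisimply.

For the permutation module on points, $M_\circ$ is spanned by $\sum_a\psi(-a)\langle v_2+av_1\rangle$. So this module is small, and hence so are $F$, $\W$ and their twists. Any other $D(s,\lambda)$ has $d\lambda'\neq(1^n),(2,1^{n-2})$. Then $J(d\lambda')$ contains $1$ and some $i\geq2$. By (D3), there is a vector of $M_\circ$ on which $x_{i,i+1}(a)$ acts as $\psi(a)$. This proves the second statement.

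For the third, suppose that only ranks $0$ and $1$ occur. Let $i,j\geq3$ be distinct. We may take $W$ to be a coordinate subspace containing $v_1,v_i$ but not $v_2,v_j$. The root subgroups $x_{12},x_{1j},x_{i2},x_{ij}$ generate a subgroup of $U_W$ whose characters are given by $2\times2$ matrices, and only singular matrices occur in $M$. A singular matrix with entry $1$ for $x_{12}$ and entry $0$ for $x_{1j}$ has entry $0$ for $x_{ij}$. So $x_{ij}(a)$ acts trivially on $M_\circ$. The same is then true of $x_{2j}(a)=[x_{2i}(a),x_{ij}(1)]$, and $M$ is small.
\end{proof}

The following proposition drives the induction.

\begin{proposition}\label{prop:descent}
Let $n=de$ with $d\geq2$ and $e\geq3$, let $K=\F_{q^d}$, and let $H=GL_e(K)\leq GL_n(q)$. Let $M$ be an irreducible module for $GL_n(q)$ which is not small. Then for every character $\omega'$ of $K^*=Z(H)$ extending $\omega$, the $H$-module $E_{\omega'}M$ is not small.
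\end{proposition}
\begin{proof}
Let $W=Kv_1$. By Lemma~\ref{lem:small}, all $X$ of some rank $r$ with $2\leq r\leq d$ occur. We claim that one of them has $x_0$ and $x_1$ linearly independent over $K$. Take $y,y'\in V/W$ independent over $K$. In~\eqref{eq:rank}, take $a_1=1$, $y_1=y$ and $y_j=b_jy'$ for $j\geq2$, where $b_2,\dots,b_r\in K$ are independent over $k$. Then
\[
x_0\in y+Ky',\qquad x_1-x_0=\sum_{j\geq2}(a_j^q-a_j)b_j\,y'.
\]
There are at least two choices for $b_r$ once the other $b_j$ are fixed. Since $a_r^q\neq a_r$, at most one of them makes the last sum zero. This proves the claim.

Choose a $K$-basis $v_1,\dots,v_e$ of $V$ in which $v_2$ and $v_3$ lift $x_0$ and $x_1$. We test smallness for $H$ with this basis and the character $\psi\circ\Tr$. Let $0\neq v\in M_X$ and $w=E_{\omega'}v$. By Lemma~\ref{lem:orbit} and~\eqref{eq:action}, $w$ is nonzero, and its components are indexed by maps whose first two coefficients are $(x_0,z^{1-q}x_1)$ with $z\in K^*$. By~\eqref{eq:linear}, $w\in(E_{\omega'}M)_\circ$. Now apply the element $x_{23}(1)$ of $H$. The components of the resulting vector are indexed by maps whose first two coefficients are $(x_0,z^{1-q}(x_1+x_0))$. Hence $x_{23}(1)w\neq w$.
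\end{proof}

When $e=2$ we use the following substitute.

\begin{lemma}\label{lem:gl2}
Let $M$ be any module for $GL_2(K)$ with a central character, and let $U$ be the upper unitriangular group. Suppose that $E_\theta M=0$ for some character $\theta$ of a Singer torus of $GL_2(K)$ extending the central character. Then $\diag(a,a^{-1})$ acts trivially on $M^U$ for all $a\in K^*$.
\end{lemma}
\begin{proof}
Let $\pi$ be the averaging idempotent of $U$, and let $w$ be the nontrivial permutation matrix. A nonscalar element of the Singer torus is not triangular, so it lies in $UwhU$ for some diagonal $h$. Therefore
\[
0=\pi E_\theta\pi=1+\tau b\quad\text{on }M^U,
\]
where $\tau=\pi w\pi$ and $b$ is a linear combination of diagonal elements. Thus $\tau=-b^{-1}$ is invertible on $M^U$ and commutes with the diagonal elements there. On the other hand, $\tau\diag(a,1)=\diag(1,a)\tau$. So $\diag(a,1)$ and $\diag(1,a)$ act in the same way on $M^U$.
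\end{proof}

We end this section with two lemmas on Jordan blocks. Let $N_\ell$ be the $\ell$-part of $N$, and let $M^\theta$ be the generalized eigenspace of $T$ for $\theta$. The Jordan blocks of a generator of $T$ have size at most $N_\ell$. Call a block \emph{short} if its size is less than $N_\ell$. Then $E_\theta M\neq0$ if and only if $M^\theta$ has a block which is not short. The next lemma is a form of the Green correspondence.

\begin{lemma}\label{lem:short}
Let $M$ be an irreducible module for $G=GL_n(q)$ which is projective relative to $T$. Suppose that $|K^*:Z|$ is prime to $\ell$ for every field $K$ with $k\subseteq K\subsetneq\F_{q^n}$. Then the characters $\theta$ for which $M^\theta$ has a short block are conjugate under $\Gamma$. If their stabilizer in $\Gamma$ has order prime to $\ell$, then each $M^\theta$ has at most one short block.
\end{lemma}
\begin{proof}
The module $M$ is a summand of $\Ind_T^GY_0$ for a single Jordan block $Y_0$ of $\Res_TM$, with eigencharacter $\theta_0$, say. For $g\notin T\Gamma$, the group $T\cap gTg^{-1}$ is the multiplicative group of a proper subfield. So, by Mackey's formula, $\Res_T\Ind_T^GY_0$ is the direct sum of $\Res_T\Ind_T^{T\Gamma}Y_0$ and a module without short blocks. This gives the first assertion.

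Suppose that the stabilizer $\Gamma_0$ of $\theta_0$ has order prime to $\ell$. The module $Y_0$ is the quotient of $FT$ by a $\Gamma_0$-stable ideal, so it extends to $T\Gamma_0$. Hence $\Ind_T^{T\Gamma_0}Y_0$ is a direct sum of extensions of $Y_0$. It follows that $\Ind_T^{T\Gamma}Y_0$ is a direct sum of modules $Y$, each having one Jordan block for each conjugate of $\theta_0$. Write $\Res_T\Ind_{T\Gamma}^GY=\Res_TY\oplus Y'$. Summing over $Y$ and using the Krull--Schmidt theorem, we see that no $Y'$ has a short block. Since $M$ is a summand of some $\Ind_{T\Gamma}^GY$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:twofactors}
Let $S$ be a module with a central character and with exactly two composition factors $M$ and $M_0$. If $E_\theta M=0$ for a character $\theta$ of $T$, then $\dim E_\theta S$ is at most the minimal number of generators of $\Res_TM_0$.
\end{lemma}
\begin{proof}
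If $M_0$ is a submodule, then $E_\theta S\subseteq M_0$. Otherwise $E_\theta$ factors through $S/M=M_0$. In both cases $E_\theta S$ is a $T$-subquotient of $M_0$ on which $T$ acts by scalars. Since $FT$ is a quotient of $F[x]$, the number of generators does not increase on passing to a subquotient.
\end{proof}

\section{Proof of Theorem~\ref{thm:tori}}\label{sec:tori}

We first deal with all tori other than the Singer torus, in a form that will also be used for elements which are not semisimple.

\begin{proposition}\label{prop:dec}
Let $SL(V)\leq G\leq GL(V)$, and let $M$ be irreducible with $\dim M>1$. Let $R$ be a product of at least two algebras of the form $k[x]/(h^e)$ with $h$ irreducible, and identify $V$ with $R$. Then $M$ is $(R^*\cap G)$-full, unless $q=2$, $R=\F_4\times\F_4$ and $\dim M=7$.
\end{proposition}
\begin{proof}
Write $R=R_1\times R_2$, where $R_1$ is a local factor of least dimension $a$. Take $W=R_1$, so that $V/W=R_2$. By Lemma~\ref{lem:orbit}, it suffices to find an occurring $X$ whose stabilizer in $R^*$ is $Z$. If $n=2$, any occurring $X\neq0$ will do. So let $n\geq3$.

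Suppose that Lemma~\ref{lem:ranks}(i) holds. Then $R_2$ has an element $y$ with minimal polynomial of degree greater than $r$. Indeed, if $R_2$ is local, take a generator. Otherwise, take a generator $y'$ in one local factor, and in the other factors take a scalar which is not an eigenvalue of $y'$; this gives degree at least $a+1$. Choose $X$ with image spanned by $1,y,\dots,y^{r-1}$ and not vanishing on the unique minimal ideal of $R_1$. If $(a_1,a_2)\in R^*$ fixes $X$, then $a_2\in k$ by Lemma~\ref{lem:stab}. Then $X$ vanishes on the ideal $(a_1-a_2)R_1$, so $a_1=a_2$.

Otherwise (ii) holds, and $R_1,R_2$ are local of dimension $2$. An invertible $X$ has stabilizer $Z$ unless $XR_1X^{-1}=R_2$. If this equality holds for all $X\in SL(R_2)X_0$, then $SL_2(q)$ normalizes $R_2$. But the normalizer of $R_2$ in $SL_2(q)$ is a Borel subgroup or, if $R_2$ is a field, has order $2(q+1)$. So $q=2$ and $R_1\cong R_2\cong\F_4$, and $\dim M=7$ by Lemma~\ref{lem:ranks}.
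\end{proof}

In the rest of this section $G=GL_n(q)$. When $n$ is prime, every element of $T\setminus Z$ is irreducible.

\begin{lemma}\label{lem:cusp}
Let $n$ be prime and $M=C_\xi$. If $n$ is odd and $(n,q)\neq(3,2)$, then $M$ is $T$-full. If $n=2$, then $\Res_TM$ is a cyclic module, and its composition factors are those of $\Ind_Z^T\omega$ with $\xi$ and $\xi^q$ removed once each.
\end{lemma}
\begin{proof}
Let $\chi$ be the character in (D5). Then
\[
\Res_T\chi=b\Ind_Z^T\omega+(-1)^{n-1}\sum_{i=0}^{n-1}\xi^{q^i},\qquad bN=\chi(1)+(-1)^nn,
\]
and $b$ is an integer. If $n=2$, then $b=1$. If $n$ is odd and $(n,q)\neq(3,2)$, then $\chi(1)>n$ and so $b\geq1$. This proves the lemma when $\ell\nmid N$.

Let $\ell\mid N$. By linear independence of characters, there is $t\in T$ with $\sum_i\xi(t)^{q^i}\neq0$ in $F$. Multiplying $t$ by an $\ell$-element if necessary, we may assume that $t\notin Z$. The relative trace $\sum_{g\in G/T}gtg^{-1}$ acts on $M$ as the reduction of $|G:T|\chi(t)/\chi(1)=q^{n(n-1)/2}\chi(t)$, which is nonzero. By Higman's criterion, $M$ is projective relative to $T$.

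Now $\dim M^\theta$ equals $bN_\ell+(-1)^{n-1}$ if $\theta$ is conjugate to $\xi$, and $bN_\ell$ otherwise. So $M^\xi$ has a short block, and the stabilizer of $\xi$ in $\Gamma$ is trivial. By Lemma~\ref{lem:short}, each $M^\theta$ has at most one short block. Both assertions follow.
\end{proof}

\begin{lemma}\label{lem:weights}
Let $n$ be an odd prime with $\ell\nmid N$, and let $\lambda\neq(n),(n-1,1)$. Then $M=D(1,\lambda)$ is $T$-full.
\end{lemma}
\begin{proof}
By (D2) and (D4), the Brauer character $\varphi$ of $M$ takes a constant value $\varphi(t)$ on the nontrivial elements of $T/Z$. These elements act nontrivially, so each $\theta\neq1$ has multiplicity $(\varphi(1)-\varphi(t))/N>0$. It remains to prove that
\[
N\dim M^T=\varphi(1)+(N-1)\varphi(t)>0.
\]
For $(n,q)=(5,2)$, the decomposition matrices in~\cite{J90} give $\varphi(t)\in\{0,\pm1\}$ and $\varphi(1)\geq94$, while $N=31$. So assume that $(n,q)\neq(5,2)$.

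For a composition $\gamma$ of $n$, put $j(\gamma)=|J(\gamma)|$ and $\pi(\gamma)=\prod_{i\in J(\gamma)}(q^i-1)$. Note that $\gamma$ has $n-j(\gamma)$ parts. The number $K_{\mu'\gamma}$ counts the standard tableaux of shape $\mu$ whose descent set contains $J(\gamma)$. Also, power sums are expressed in complete symmetric functions by $p_n=\sum_\gamma(-1)^{n-j(\gamma)-1}\frac n{n-j(\gamma)}h_\gamma$. So (D4) gives
\[
\chi_{1,\mu}(1)=\sum_\gamma K_{\mu'\gamma}\,\pi(\gamma),\qquad
\chi_{1,\mu}(t)=\sum_\gamma K_{\mu'\gamma}\,\frac{(-1)^{j(\gamma)}n}{n-j(\gamma)}.
\]
Let $w_\gamma$ be the multiplicity of the weight $\gamma$ in $L=L(\lambda')$. By (D2), the same formulas hold for $\varphi$ with $w_\gamma$ in place of $K_{\mu'\gamma}$. (The formula for $\varphi(1)$ is due to Brundan, Dipper and Kleshchev~\cite{BDK}; see also~\cite{BK}.) Hence
\begin{equation}\label{eq:sum}
N\dim M^T=\sum_{\nu\vdash n}w_\nu B_\nu,\qquad
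B_\nu=\sum_\gamma\Big(\pi(\gamma)+(-1)^{j(\gamma)}\frac{(N-1)n}{n-j(\gamma)}\Big),
\end{equation}
where $\gamma$ runs over the distinct rearrangements of $\nu$. In subscripts we omit the parts equal to $1$. Directly from the definition,
\[
B_\emptyset=N,\qquad B_{(2)}=-N(n-1),\qquad B_{(3)}>(N-1)n>N(n-1).
\]

The negative term is controlled by the inequality
\begin{equation}\label{eq:ineq}
w_{(2)}\leq w_{(3)}+(n-3)w_{(2,2)}.
\end{equation}
To see this, note that $\nu=(2,1^{n-2},0)$ is not the highest weight of $L$. As $L$ is generated from its highest weight vector by the divided powers $F_i^{(r)}$ of the lowering operators, $L_\nu=\sum_{i,\,r\geq1}F_i^{(r)}L_{\nu+r\alpha_i}$, where the $\alpha_i$ are the simple roots. Weights of $L$ have nonnegative entries, so only $r=1$ and $1\leq i\leq n-2$ contribute. The weight $\nu+\alpha_i$ has type $(3,1^{n-3})$ for $i=1$ and type $(2,2,1^{n-4})$ otherwise. This proves~\eqref{eq:ineq}.

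Let $n\geq5$. We claim that $B_{(2,2)}>N(n-1)(n-3)$. Put $\Sigma=\sum_{i=1}^{n-3}(q^i-1)$. Then $\Sigma\geq(n-2)(n-3)+2$, because $\Sigma\geq10$ for $n=5$ and $\Sigma\geq2^{n-2}-n+1$ for $n\geq7$. We keep $\pi(\gamma)$ only when $n-1\in J(\gamma)$, and use $q^{n-1}-1\geq(N-1)/2$. This gives
\[
B_{(2,2)}\geq\frac{N-1}2\big(\Sigma+n(n-3)\big)\geq(N-1)\big((n-1)(n-3)+1\big),
\]
and the claim follows from $N-1>(n-1)(n-3)$.

Next we claim that $B_\nu>0$ whenever $j=j(\nu)\geq3$. Put $P=(q-1)(q^{n-1}-1)$, so that $N-1\leq2P$ and $(q^i-1)(q^{n-i}-1)\geq P$ for $0<i<n$. Reversing $\gamma$ replaces each $i\in J(\gamma)$ by $n-i$. By the inequality of arithmetic and geometric means, the average of $\pi(\gamma)$ over the rearrangements of $\nu$ is at least $P^{j/2}$. So it suffices to have $P^{j/2-1}>2n/(n-j)$. This holds for $j=3$ since $P\geq63$ and $2n/(n-3)\leq5$. It holds for $j\geq4$ since $P>2n$.

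Substituting~\eqref{eq:ineq} in~\eqref{eq:sum}, we bound $N\dim M^T$ below by a linear combination, with positive coefficients, of all the $w_\nu$ with $\nu\neq(2,1^{n-2})$. Since $w_{\lambda'}=1$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:hooks}
Let $n$ be an odd prime with $\ell\mid N$, and let $\lambda\neq(n),(n-1,1)$. Then $M=D(1,\lambda)$ is $T$-full, unless $(n,q)=(3,2)$ and $\dim M=3$.
\end{lemma}
\begin{proof}
Since $n$ is prime, the hypothesis of (D6) holds. Also, $T/Z$ acts freely on the proper nonzero subspaces of $V$.

Suppose that $\lambda$ is not a hook, and let $B$ be a Borel subgroup. The Schur element $|G:B|/\chi_{1,\lambda}(1)$ is a power of $q$ times the product of $(q^h-1)/(q-1)$ over the hook lengths $h$ of $\lambda$. All these $h$ are less than $n$, so it is a unit of $\mathcal O=\mathbb Z_{(\ell)}$. By the formula for the central idempotents of the Hecke algebra~\cite[Chapters 7 and 8]{GP}, the projection onto the $\chi_{1,\lambda}$-isotypic component preserves $\mathcal O[G/B]$. It therefore preserves $\mathcal O[G/P_\lambda]=\mathcal O[G/B]\cap\mathbb Q[G/P_\lambda]$, where $P_\lambda$ is a parabolic subgroup of type $\lambda$. The multiplicity of $\chi_{1,\lambda}$ there is $K_{\lambda\lambda}=1$. By (D6), $M$ is a summand of $F[G/P_\lambda]$, so it is projective over $F[T/Z]$. As $\chi_{1,\lambda}$ vanishes on $T\setminus Z$, it is free.

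Now let $M=D_i$ with $i\geq2$. The complex of flags of nonzero subspaces of dimension at most $i$ has reduced homology only in its top degree~\cite{Bjo}. So there is an exact sequence
\[
0\to S_i\to C_{i-1}\to\dots\to C_0\to F\to0
\]
in which the $C_j$ are permutation modules on flags, and hence free over $F[T/Z]$. Taking the alternating sum of characters shows that $S_i$ has Brauer character $\chi_{1,(n-i,1^i)}$, of degree $d_i=q^{i(i+1)/2}\binom{n-1}{i}_q$. Compare this sequence with the periodic resolution of the cyclic group $T/Z$. By Schanuel's lemma and cancellation, $\Res_TS_i$ is the direct sum of a free module with $F$ if $i$ is even, and with the augmentation ideal if $i$ is odd. Thus $d_i\equiv(-1)^i\pmod N$, we have $\dim E_\theta S_i\geq\lfloor d_i/N\rfloor$, and $\Res_TS_i$ is generated by $\lceil d_i/N\rceil$ elements.

Suppose that $E_\theta D_i=0$. Since $D_{i-1}$ is a subquotient of $S_{i-1}$, Lemma~\ref{lem:twofactors} and (D6) give $\lfloor d_i/N\rfloor\leq\lceil d_{i-1}/N\rceil$. Hence $d_i-d_{i-1}\leq2$ for even $i$, and $d_i-d_{i-1}\leq2(N-1)=2d_1$ for odd $i$. On the other hand,
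\[
\frac{d_i}{d_{i-1}}=\frac{q^i(q^{n-i}-1)}{q^i-1}.
\]
For $i\leq n-2$ this exceeds $3$, so $d_i-d_{i-1}>2d_{i-1}\geq2d_1$, a contradiction. Thus $i=n-1$, which is even, and
\[
2\geq d_i-d_{i-1}\geq d_i/q^i=q^{(n-1)(n-2)/2}.
\]
This forces $(n,q)=(3,2)$ and $\ell=7$, and then $\dim D_2=3$.
\end{proof}

\begin{lemma}\label{lem:four}
Let $n=4$, and let $M$ be irreducible and not small. Then $M$ is $T$-full, unless $q=2$ and $\dim M=7$.
\end{lemma}
\begin{proof}
Suppose that $E_\theta M=0$, and that $(q,\dim M)\neq(2,7)$. Let $K=\F_{q^2}$, so that $T\leq GL_2(K)$. Put $\omega'=\theta|_{K^*}$ and $M'=E_{\omega'}M$. Then $M'$ satisfies the hypothesis of Lemma~\ref{lem:gl2}. Write $V=K\oplus K$, let $W$ be the first summand, and let $\sigma:W\to V/W$ be the map $a\mapsto a^q$. All maps of rank $2$ occur, by Lemma~\ref{lem:small}. Let $0\neq v\in M_\sigma$. By~\eqref{eq:linear}, $E_{\omega'}v\in M'^U$, and so
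\begin{equation}\label{eq:fixed}
\diag(a,a^{-1})E_{\omega'}v=E_{\omega'}v\qquad(a\in K^*).
\end{equation}
By Lemma~\ref{lem:orbit}, the nonzero components of $E_{\omega'}v$ are indexed by the maps $y\sigma$ with $y^{q+1}=1$. The element $\diag(a,a^{-1})$ multiplies $y$ by $a^{-1-q}$, which is an arbitrary element of $k^*$. So every $b\in k^*$ satisfies $b^2=b^{q+1}=1$, and $q\leq3$.

It remains to treat $q=2,3$. By Corollary~\ref{cor:induced} and (D1), we may assume that $M=D(s,\lambda)$, with $s=1$ if $s\in k$. The descriptions of these modules used below are read from~\cite{J90,JLPW}.

\subsubsection*{Case 1: $\ell\nmid q+1$.}
Write $\mathbf r$ for the character of $T$ induced from the relevant central character, and $\mathbf b(\eta)=\Ind_{K^*}^T(\eta|_{K^*})$. The character table of $GL_4(q)$~\cite{Ste,Gre} gives the following restrictions to $T$:
\begin{align*}
\chi_{1,(2,2)}&=(q-1)\mathbf r+\mathbf b(1),\\
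\chi_{1,(2,1,1)}&=q^2\mathbf r-\mathbf b(1)+1,\\
\chi_{1,(1^4)}&=q^2(q-1)\mathbf r+\mathbf b(1)-1,\\
\chi_{s,(2)}&=(q-2)\mathbf r+\mathbf b(\eta^{q+1})+\xi+\xi^q,\\
\chi_{s,(1,1)}&=(q(q-1)^2-1)\mathbf r+\mathbf b(\eta^{q+1})+\mathbf b(\xi)+\mathbf b(\xi^q)-\xi-\xi^q,\\
\chi_{s,(1)}&=(q-1)(q^2-q-1)\mathbf r+\mathbf b(\xi)+\mathbf b(\xi^q)-\xi-\xi^q-\xi^{q^2}-\xi^{q^3}.
\end{align*}
Here $\xi$ is the character of $T$ attached to $s$. When $s$ has degree $2$, it is the composite of the norm $T\to K^*$ with a character $\eta$. The Brauer character of $M$ is the restriction of a character of one of these six types, or of one of
\[
\chi_{1,(2,2)}-1,\qquad\chi_{1,(1^4)}-\chi_{1,(2,2)}+1,\qquad\chi_{1,(2,1,1)}-\chi_{1,(3,1)}+1.
\]
Note that $\chi_{1,(3,1)}$ restricts to $\mathbf r-1$. All nine restrictions contain $\mathbf r$, except that of $\chi_{s,(2)}$ for $q=2$, which has degree $7$. So $\dim M^\theta\geq N_\ell$. This is a contradiction if $\ell\nmid N$. If $\ell\mid N$, then $\ell=5$, which is prime to $|G:T|$, $|K^*|$ and $|\Gamma|$. By Lemma~\ref{lem:short}, $M^\theta$ has at most one short block, and we again have a contradiction.

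\subsubsection*{Case 2: $q=2$ and $\ell=3$.}
The modules to be considered have dimensions $21$, $28$ and $35$, and the last is induced from a parabolic subgroup. In $A_8$, the torus $T=C_3\times C_5$ is generated by disjoint cycles of lengths $3$ and $5$. The module $M_0$ of dimension $7$ is the deleted permutation module. Its restriction to $T$ is the cyclic module $FC_3\oplus I$, where $I$ is the sum of the nontrivial characters of $C_5$.

The module of dimension $21$ is $\Lambda^2M_0$, and its restriction contains $\Lambda^2FC_3\oplus(FC_3\otimes I)\cong FT$. The module of dimension $28$ and $M_0$ are the composition factors of a module $S$ induced from a linear character of the stabilizer of a plane. Since $T$ has two regular orbits on the $35$ planes, $\dim E_\theta S\geq2$. This contradicts Lemma~\ref{lem:twofactors}.

\subsubsection*{Case 3: $q=3$ and $\ell=2$.}
Here $\omega'=1$. The modules to be considered are one of dimension $260$, which is induced from a parabolic subgroup, two of dimension $416$, which are reductions of cuspidal characters, and one of dimension $52$.

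Let $\dim M=416$. Since $\diag(a,a^3)=a^2\diag(a^{-1},a)$, equation~\eqref{eq:fixed} shows that $\diag(a,a^3)$ fixes $E_{\omega'}v$. It also fixes $\sigma$, so it fixes the component $v$. These elements form a Singer torus in the stabilizer $GL_2(3)$ of $\sigma$ in the Levi subgroup $GL(W)\times GL(V/W)$. The normal closure of this torus is $GL_2(3)$, which therefore acts trivially on $M_\sigma$. But by D.~Prasad's theorem~\cite{Pra}, the character of $GL_2(3)$ on the $\psi_\sigma$-eigenspace of a cuspidal representation is induced from $\F_9^*$. It vanishes on elements of order $3$, a contradiction.

Let $\dim M=52$. The restriction to $SL_4(3)$ is a sum of two modules of dimension $26$. They are interchanged by an element $y\in T$ of order $16$, while $K^*$ and the subgroup $C_5$ of $T$ lie in $SL_4(3)$. We have
\[
E_\theta=(1+y)\Big(\sum_{t\in C_5}\theta(t)^{-1}t\Big)E_{\omega'},
\]
and $1+y$ is injective on each of the two summands. So it suffices to show that $M'$ contains every character of $C_5$. The group $U$ has a nonzero fixed vector in $M'$. It also acts nontrivially on $M'$, by Lemma~\ref{lem:orbit} applied to an invertible map with $x_0,x_1\neq0$. In characteristic $2$, the nontrivial irreducible modules of $SL_2(9)$ have dimension $4$ or $8$, have no nonzero $U$-fixed vector, and contain all nontrivial characters of $C_5$. Thus $M'$ has both a trivial and a nontrivial composition factor for $SL_2(9)$, and we are done.
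\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tori}]
In the listed cases $\dim M<|T_\mu:Z|$, so they are exceptions. For $\mu\neq(n)$ the theorem follows from Proposition~\ref{prop:dec}.

For $\mu=(n)$, we prove the following by induction on $n\geq3$, for all $q$ at once:
\begin{quote}
an irreducible module $M$ which is not small is $T$-full, unless $(n,q,\dim M)$ is $(3,2,3)$ or $(4,2,7)$.
\end{quote}
If $n$ is prime, this follows from (D1), Corollary~\ref{cor:induced} and Lemmas~\ref{lem:small}, \ref{lem:cusp}, \ref{lem:weights} and~\ref{lem:hooks}. If $n=4$, it is Lemma~\ref{lem:four}.

Otherwise $n=de$ with $d\geq2$ and $e\geq3$. Let $K=\F_{q^d}$, so that $T$ is a Singer torus of $H=GL_e(K)$. Given $\theta$, put $\omega'=\theta|_{K^*}$. Then
\[
E_\theta=\Big(\sum_{t\in T/K^*}\theta(t)^{-1}t\Big)E_{\omega'}.
\]
By Proposition~\ref{prop:descent} and Lemma~\ref{lem:small}, the $H$-module $E_{\omega'}M$ has a composition factor which is not small. Since $|K|\geq4$, this factor is $T$-full by induction. So the sum in parentheses does not annihilate $E_{\omega'}M$, and $E_\theta M\neq0$. This completes the induction.

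Finally, let $M$ be small and not $T$-full. By Corollary~\ref{cor:induced} and (D1) it is some $D(s,\lambda)$, and by Lemma~\ref{lem:small} it is a twist of $\W$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We begin with the reducible elements. For unipotent $g$, the next result is known~\cite{Z90,DZ08}.

\begin{proposition}\label{prop:red}
Let $G$ and $M$ be as in Theorem~\ref{thm:main} or Theorem~\ref{thm:two}, and let $g\in G$ be reducible. Then $M$ is $\langle g\rangle Z$-full, except possibly in the following cases:
\begin{enumerate}
\item $n=2$, $q=p$ and $g$ is not semisimple,
\item $G=GL_3(2)$ and $g$ has order $4$,
\item $G=GL_4(2)$ and $\dim M=7$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $g$ has at least two elementary divisors, then $g\in R^*$ for an algebra $R$ as in Proposition~\ref{prop:dec}, and we are done. Otherwise, let $g=zu$ be the Jordan decomposition. We may identify $V$ with $K[\varepsilon]/(\varepsilon^e)$, where $K=k[z]=\F_{q^d}$, $e\geq2$ and $u=1+\varepsilon$. Put $A=\langle g\rangle Z=\langle z\rangle Z\times\langle u\rangle$, $v_1=\varepsilon^{e-1}$ and $W=Kv_1$. Then $A_0=A\cap U_W$ is the kernel of $\langle u\rangle$ on $V/W$. It is generated by $u_0=1+\varepsilon^{e-1}$ if $e-1=p^b$ for some $b\geq0$, and is trivial otherwise.

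Fix a character $\theta$ of $A$ extending $\omega$. By Lemma~\ref{lem:orbit}, \eqref{eq:linear} and~\eqref{eq:action}, we have $E_\theta M\neq0$ as soon as some occurring $X$ satisfies these conditions:
\begin{enumerate}
\item[(a)] the stabilizer of $x_0$ in $\langle u\rangle$ is $A_0$,
\item[(b)] if $A_0\neq1$, the constant term $x_0(0)$ satisfies $\psi(\Tr x_0(0))=\theta(u_0)$,
\item[(c)] if $d\geq2$, then $x_1\neq0$.
\end{enumerate}

First we find $x_0\neq0$ satisfying (a) and (b). Any $x_0$ with nonzero constant term satisfies (a). It can be chosen to satisfy (b) unless $|K|=p$, $e-1=p^b$ and $\theta(u_0)=1$. In that situation take $x_0=\varepsilon$. It satisfies (b), and it is nonzero and satisfies (a) provided that $b\geq1$ and $p^{b-1}+1<p^b$. This fails only in the first two listed cases.

If $d=1$, every $X\neq0$ occurs, and we are done. Let $d\geq2$, and suppose that Lemma~\ref{lem:ranks}(i) holds. In~\eqref{eq:rank} there are $q^{n-d}-q^{r-1}\geq3$ choices for $y_r$, and at most two of them make one of the first two coefficients vanish. So there is a map of rank $r$ whose first two coefficients are nonzero. Composing it with an element of $GL_K(V/W)$, we obtain a map of rank $r$ with the chosen $x_0$ and with $x_1\neq0$.

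Otherwise $d=e=2$, and we may assume that $q\geq3$. Condition (a) is now vacuous. All $X$ with $\det X=x_0^{q+1}-x_1^{q+1}$ equal to some fixed $\delta\in k^*$ occur. The solutions of (b) contain an affine $k$-line in $K$, on which $x_0^{q+1}=\delta$ has at most two solutions. Choose $x_0$ on this line with $x_0^{q+1}\neq\delta$, and then $x_1\neq0$ with $x_1^{q+1}=x_0^{q+1}-\delta$.
\end{proof}

\begin{lemma}\label{lem:powers}
Let $t$ be an operator with minimal polynomial $(x^N-c)/h(x)$, where $c\neq0$ and $h$ is monic of degree $1$ or $2$. Let $N=jm$ with $j\geq2$. Then the minimal polynomial of $t^j$ is $x^m-c$, unless $j=2$ and $h(x)=x^2-\zeta$ for some $\zeta$. In that case it is $(x^m-c)/(x-\zeta)$.
\end{lemma}
\begin{proof}
For a monic divisor $h_1$ of $x^m-c$, the polynomial $(x^m-c)/h_1(x)$ annihilates $t^j$ if and only if $h_1(x^j)$ divides $h(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
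We first treat the two small groups. The module of dimension $7$ for $GL_4(2)\cong A_8$ is the deleted permutation module, and $\ell\neq2$. An even permutation of eight letters has at least two cycles. So its minimal polynomial on this module is the least common multiple of the $x^a-1$, where $a$ runs over its cycle lengths. This differs from $x^m-1$ only for the cycle types $(5,3)$ and $(3,2,2,1)$. By Proposition~\ref{prop:dec}, the latter element has only one elementary divisor on $V$. This gives cases 5 and 6.

For $GL_3(2)\cong PSL_2(7)$, the tables~\cite{Atlas,JLPW} show that an element of order $4$ has four distinct eigenvalues on $M$ unless $\dim M=3$. They also give the polynomials in cases 3 and 4, apart from the case $m=\ell=7$. There $M$ is the symmetric square of the natural module of $SL_2(7)$, and $f(x)=(x-1)^3$.

By Proposition~\ref{prop:red}, no other reducible element is exceptional. So let $g$ be irreducible, and assume that $g\in T$. The module $M$ is a constituent of the restriction of an irreducible module $\widetilde M$ for $GL_n(q)$. Since $GL_n(q)=GT$ and $T$ centralizes $g$, Clifford's theorem shows that $g$ has the same minimal polynomial on $M$ and on $\widetilde M$; this reduction also appears in~\cite[Lemma~3.1]{TZ25}. By Theorem~\ref{thm:tori}, it remains to consider $M=\widetilde M=\alpha\otimes\W$, and we may assume that $\alpha=1$.

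Modulo $Z$ we have $g=t^j$, where $t$ generates $T/Z$ and $j=N/m$. The permutation module on points is $F[x]/(x^N-1)$, with $t$ acting as $x$. So the minimal polynomial of $t$ on $\W$ is $(x^N-1)/(x-1)^\kappa$, which is case 1. The polynomial $(x-1)^\kappa$ has the form $x^2-\zeta$ exactly when $\kappa=\ell=2$. Thus Lemma~\ref{lem:powers} gives case 2 and no further exception.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inv}]
Here $c=1$, and we must decide when $f(1)\neq0$ in Theorem~\ref{thm:main}. The multiplicity of $1$ as a root of $x^m-1$ is the $\ell$-part $m_\ell$ of $m$. So in case 1 we need $\alpha(g)=1$ and $m_\ell=\kappa$, and in case 2 we need $\alpha(g)=1$ and $m$ odd. In case 1, $g$ and $PSL_n(q)$ generate $G$. In case 2 they generate a subgroup of index at most $2$, and $\ell=2$. Either way, $\alpha(g)=1$ forces $\alpha=1$. The remaining cases are immediate.
\end{proof}

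\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By (D1), $M$ is induced from a Borel subgroup, or is a twist of $\W$, or is some $C_\xi$.

Let $g$ be reducible. By Proposition~\ref{prop:red}, we may assume that $q=p$ and $g=zu$, where $z$ is scalar and $u$ generates the upper unitriangular group $U$. All nontrivial characters of $U$ occur in $M$. Hence $M^U=0$ if $\dim M=p-1$. The other modules are the induced modules and the twists of $\W$ with $\kappa=1$, and these have $M^U\neq0$. This gives case 3.

Let $g\in T$ be irreducible. Induced modules are $T$-full by Corollary~\ref{cor:induced}. For the twists of $\W$, the computation in the proof of Theorem~\ref{thm:main} applies unchanged. Finally, let $M=C_\xi$. After multiplying $g$ by a scalar, we have $g=t^j$, where $t$ generates $T/Z$ and $j=(q+1)/m$. By Lemma~\ref{lem:cusp}, the minimal polynomial of $t$ on $M$ is
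\[
\frac{x^{q+1}-c}{(x-\xi(t))(x-\xi(t)^q)}.
\]
This gives case 1. The denominator has the form $x^2-\zeta$ exactly when $\xi(t)^{q-1}=-1$, that is, when the nontrivial character $\xi^{q-1}$ of $T/Z$ has order $2$. Then $\zeta=\xi(t^2)$, and Lemma~\ref{lem:powers} gives case 2 and no further exception.
\end{proof}

\end{document}
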